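\documentclass[prl,twocolumn,amssymb]{revtex4-2}
\usepackage{hyperref,amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Local integrals of motion with optimal tails in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local integrals of motion with prescribed quantum numbers can be defined through an optimization problem. For discrete eigenvalues, this problem has been treated as a spin glass, with efficient solutions known only when a few operators are targeted. We show that it is ferromagnetic whenever locality is measured by the weight of the operator outside given regions. For regions of any size and any finite set of allowed eigenvalues, one minimum cut then gives the exact optimum. If the multiplicities are also fixed, as for traceless $l$-bits, we prove that the problem is NP-hard. We solve it, in time polynomial in the Hilbert space dimension, up to a factor that is linear in the size of each region and independent of the system size. Consequently, every localization length that some $l$-bit attains is also attained by the constructed one. In a solvable example, this halves the localization length of the maximum-overlap $l$-bit. For the joint optimization of a complete set of $l$-bits, even a finite approximation ratio is NP-hard to achieve.
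\end{abstract}

\maketitle

A conservation law constrains local dynamics to the extent that it is itself local. Many-body localization (MBL) is described by local integrals of motion (LIOMs) with eigenvalues $\pm1$, called $l$-bits, whose tails decay exponentially in space \cite{SPA,HNO}. An $l$-bit assigns a sign to each of the $D$ energy eigenstates. Even after the Hamiltonian has been diagonalized, there are thus $2^D$ candidates, and it is not evident how to find the one with the shortest tails.

A number of practical rules are in use. Time averaging of a spin \cite{CKVA} produces a conserved operator but loses the binary spectrum. The spectrum can be retained by sorting the eigenstates \cite{GGKE,PLYWC} or by matching them to spin configurations \cite{KPWS1,KPWS2}. The tails are then measured numerically, with no bound on their distance from the optimum.

Craps, Evnin, Kovrizhin and Pascuzzi \cite{CEKP} placed such constructions under one variational principle, in which locality is encoded in a $D\times D$ matrix $Q$. For binary eigenvalues, they obtained a problem of spin-glass type that is solvable in time $D^{O(\mathrm{rank}\,Q)}$ \cite{KL}. They found rank three already impractical by this method and turned to a general-purpose solver without a runtime bound. The restriction is severe: favoring all operators on $M$ sites gives a rank of up to $4^M$, and penalizing the tails at all distances removes the low-rank structure altogether.

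Here we lift the restriction on the rank for objectives that measure spatial support. We first give an exact algorithm for prescribed eigenvalues. We then prescribe their multiplicities as well, and prove a guarantee strong enough to preserve the optimal localization length. Finally, we show where efficient optimization must stop. The combinatorial tools come from the theory of graph cuts and are credited below. Our contributions are the reduction to those tools, a guarantee that does not deteriorate with the system size, and the hardness results.

\textit{Q-matrices as Markov chains.} Consider $L$ spins-$\frac12$ in any geometry, with $D=2^L$. We assume only that the Hamiltonian $\hat H$ has a nondegenerate spectrum, so that conserved observables have the form $\hat V=\sum_n v_n|n\rangle\langle n|$ in its eigenbasis. (With degeneracies, our algorithms optimize over the operators diagonal in a chosen eigenbasis.) We take the eigenvectors as given and count arithmetic operations on real numbers.

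Write $\langle\hat X,\hat Y\rangle=\Tr(\hat X\hat Y)/D$ and $\|\hat X\|^2=\langle\hat X,\hat X\rangle$. For a region $A$ of $|A|$ sites, let $d_A=2^{|A|}$ and let $\Pi_A$ be the orthogonal projection onto operators supported in $A$. The \emph{leakage}
\beq
\epsilon_A[\hat V]=\|\hat V-\Pi_A\hat V\|^2
\eeq
is the total weight of the Pauli strings in $\hat V$ that extend outside $A$. It is the measure of locality used in \cite{CKVA,GGKE}.

Following \cite{CEKP}, take the basis $\hat T_a$ of Pauli strings divided by $\sqrt D$, and give unit weight to those supported in $A$, including the identity. Completeness of the strings on $A$ gives
\beq\label{Q}
Q^A_{mn}\equiv\sum_{a\subset A}\langle m|\hat T_a|m\rangle\langle n|\hat T_a|n\rangle
=\frac{d_A}{D}\Tr(\rho_m\rho_n),
\eeq
where $\rho_n$ is the reduced density matrix of $|n\rangle$ on $A$. Since $0\le\Tr(\rho_m\rho_n)\le1$ and $\sum_n\rho_n=(D/d_A)\mathbb I$,
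\beq\label{markov}
0\le Q^A_{mn}\le\frac{d_A}{D},\qquad \sum_nQ^A_{mn}=1.
\eeq
Thus $Q^A$ is a symmetric Markov matrix, each row of which is spread over at least a fraction $1/d_A$ of the eigenstates. Closely related rate matrices describe chains weakly coupled to a bath \cite{MCKLH,Sels}.

We have $D\|\Pi_A\hat V\|^2=\sum_{mn}Q^A_{mn}v_mv_n$, and the unit row sums turn this into
\beq\label{dirichlet}
\epsilon_A[\hat V]=\frac1D\sum_{m<n}Q^A_{mn}(v_m-v_n)^2.
\eeq
Now choose any regions $A$, penalties $\mu_A>0$, and a Hermitian target $\hat O$ that the LIOM should resemble. Our objective, to be minimized, is
\begin{align}
F[\hat V]&=\sum_A\mu_A\epsilon_A[\hat V]-\langle\hat O,\hat V\rangle\nonumber\\
&=\sum_{m<n}J_{mn}(v_m-v_n)^2-\sum_nh_nv_n,\label{F}
\end{align}
with $J_{mn}=\sum_A\mu_AQ^A_{mn}/D$ and $h_n=\langle n|\hat O|n\rangle/D$. All couplings $J_{mn}$ are nonnegative, so this is a ferromagnet in a site-dependent field. Forming $Q^A$ takes $O(D^2d_A^2)$ operations. This is at most $O(D^4)$, and it is $O(D^3)$ if $A$ covers at most half of the system.

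For $\hat O=0$ and fixed $\|\hat V\|$, minimizing $F$ is the problem of \cite{CEKP} with weights $w_a\propto\sum_{A\supset a}\mu_A$. Nested regions yield any weight that decreases with the distance reached by a string. With no penalties and $\hat O=\hat\sigma^z_j$, one recovers the maximum-overlap problem of \cite{PLYWC,CEKP}. The Hopfield-type objective of \cite{CEKP}, which rewards only single $\hat\sigma^z$ operators on several sites, is a different one, and we claim no improvement for it.

\textit{Exact optimization with prescribed eigenvalues.} Let the eigenvalues be restricted to a set $\Sigma=\{\lambda_1<\dots<\lambda_q\}$, with $q\ge2$. Then \emph{a global minimizer of $F$ can be computed from $J$ and $h$ in $O(q^3D^3)$ operations, whatever the regions and the rank.}

To see this, we use the classical reduction of ferromagnets to minimum cuts \cite{PR,Ishikawa}. Write
\beq
v_n=\lambda_1+\sum_{b=1}^{q-1}(\lambda_{b+1}-\lambda_b)\,x_{nb},
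\eeq
with $x_{nb}\in\{0,1\}$ and $x_{nb}\ge x_{n,b+1}$. On these ordered configurations, any function of a single $v_n$ is affine in the $x_{nb}$. Each cross term $-2J_{mn}v_mv_n$ is an affine function plus a nonnegative combination of terms $-xx'=x(1-x')-x$. The ordering is enforced by adding $x_{n,b+1}(1-x_{nb})$ with a sufficiently large coefficient.

Up to a constant, $F$ has become a nonnegative combination of terms $x(1-x')$, $x$ and $1-x$. Represent these by arcs from $x$ to $x'$, from $x$ to a sink, and from a source to $x$, respectively. The combination is then the capacity of the cut whose source side contains the variables equal to one. The network has $(q-1)D+2$ nodes, and a minimum cut is found in cubic time \cite{MKM}. For $\Sigma=\{\pm1\}$, the optimization costs no more than diagonalizing $\hat H$.

\textit{Optimization with prescribed multiplicities.} To obtain a true pseudospin, one also requires $\Tr\hat V=0$. We call such $l$-bits balanced. More generally, fix the multiplicity of every value in $\Sigma$, and call the conserved operators with these multiplicities admissible. Let $\Gamma=\lambda_q-\lambda_1$, and let $\gamma$ be the smallest spacing in $\Sigma$.

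Our main result is the following. \emph{For fixed $q$, a randomized algorithm using an expected $O(D^{2q+1}\log D)$ operations always returns an admissible $\hat V$ such that, for every admissible $\hat V^*$,}
\beq\label{main}
F[\hat V]\le192\,\frac{\Gamma}{\gamma}\sum_A(|A|+3)\,\mu_A\epsilon_A[\hat V^*]-\langle\hat O,\hat V^*\rangle.
\eeq
For $l$-bits, $\Gamma/\gamma=1$ and the cost is $O(D^5\log D)$. Conservation, eigenvalues and multiplicities are exact, and the overlap term suffers no loss.

By (\ref{dirichlet}), the balanced problem with $\hat O=0$ is a minimum bisection. R\"acke's algorithm \cite{Racke} approximates it within $O(\log D)=O(L)$, a factor that diverges in the thermodynamic limit. We follow his method (see also \cite{AF}), and use the upper bound in (\ref{markov}) to replace $L$ by $|A|$, for all regions at once.

Call a pair $e=\{m,n\}$ a bond if $J_e>0$. If there are no bonds, sorting the $h_n$ solves the problem. Otherwise, define the enlarged couplings
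\beq\label{K}
K_e=\frac{64}{D}\sum_A(|A|+3)\,\mu_AQ^A_e.
\eeq
We use rooted trees with fewer than $2D$ nodes whose leaves are the eigenstates. Each node $x$ has a representative $\phi(x)$, which is a leaf below it, or $x$ itself if $x$ is a leaf. The load $C_f$ of a tree edge $f$ is the sum of $J_{mn}$ over the bonds whose endpoints are separated by removing $f$. Edges with zero load are omitted from all sums.

Given lengths $\ell_e>0$ on the bonds, let $\delta$ be the shortest-path distance, and set $\delta_f=\delta(\phi(x),\phi(y))$ for $f=xy$. In the supplemental material, we prove that for any lengths one can find, in an expected $O(D^3)$ operations, a tree with
\beq\label{tree}
\sum_fC_f\,\delta_f\le\sum_eK_e\,\ell_e.
\eeq
The remaining argument has three steps.

(i) \emph{Solving the problem on a tree.} Assign values $u_x\in\Sigma$ to all nodes of a tree $T$, with the prescribed multiplicities on the leaves, and put
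\beq
F_T(u)=\Gamma\sum_{f=xy}C_f|u_x-u_y|-\sum_nh_nu_n.
\eeq
Let $\hat V$ have eigenvalues $u_n$. The inequality $(u_m-u_n)^2\le\Gamma|u_m-u_n|$ and the triangle inequality along tree paths give $F[\hat V]\le F_T(u)$.

The minimum of $F_T$ is found by dynamic programming. For each node, tabulate the least cost of its subtree as a function of its own value and of the number of leaves below it taking each value. A table has $O(D^{q-1})$ entries, and merging a child into its parent takes $O(D^{2q-2})$ operations. The total is $O(D^{2q-1})$.

(ii) \emph{Generating the trees.} We use multiplicative weights with the step size of \cite{GK}. Start from $\omega_e=1$ on every bond. In each round, set $\ell_e=\omega_e/K_e$ and find a tree obeying (\ref{tree}). For each of its loaded edges $f=xy$, select a shortest path $P_f$ of bonds from $\phi(x)$ to $\phi(y)$, and define
\beq
y_e=\frac1{K_e}\sum_{f:\,e\in P_f}C_f.
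\eeq
Then $\sum_e\omega_ey_e=\sum_fC_f\delta_f\le\sum_e\omega_e$. Set $\alpha=1/\max(1,\max_ey_e)$ and multiply every $\omega_e$ by $1+\alpha y_e$. Stop as soon as the sum $S$ of the steps $\alpha$ is at least $2\ln D$.

A round increases $\sum_e\omega_e$ by at most a factor $e^\alpha$. Since $1+x\ge2^x$ on $[0,1]$, the final weights satisfy
\beq
2^{\sum_t\alpha_ty_{e,t}}\le\omega_e\le D^2e^S\le e^{2S},
\eeq
where $t$ labels the rounds. Hence, for every bond,
\beq\label{cong}
\frac1S\sum_t\alpha_ty_{e,t}\le\frac2{\ln2}<3.
\eeq
Each round either has $\alpha=1$ or doubles some weight. Since $S<2\ln D+1$ and the weights are $O(D^4)$, there are $O(D^2\log D)$ rounds. We apply step (i) to every tree and return the operator with the smallest $F$. This gives the stated cost.

(iii) \emph{Comparing with $\hat V^*$.} On each tree, take $u^*_x=v^*_{\phi(x)}$. The triangle inequality along the paths $P_f$ gives
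\beq
\sum_{f=xy}C_f|u^*_x-u^*_y|\le\sum_{e=\{m,n\}}K_ey_e|v^*_m-v^*_n|.
\eeq
Average over the rounds with weights $\alpha_t/S$, and use (\ref{cong}) together with $|v^*_m-v^*_n|\le(v^*_m-v^*_n)^2/\gamma$. For at least one tree,
\beq
F_T(u^*)\le\frac{3\Gamma}{\gamma}\sum_{m<n}K_{mn}(v^*_m-v^*_n)^2-\langle\hat O,\hat V^*\rangle.
\eeq
By (\ref{dirichlet}) and (\ref{K}), this is the right-hand side of (\ref{main}). The output obeys $F[\hat V]\le\min_uF_T(u)\le F_T(u^*)$, which completes the proof.

The same proof constructs any fixed number $k$ of \emph{independent} $l$-bits, meaning that their $2^k$ joint sign patterns occur equally often. Take $\Sigma=\{\pm1\}^k$, read $|\cdot|$ as the $\ell^1$ distance, and replace both $\Gamma$ and $\gamma$ by 2. Then (\ref{main}) holds summed over the $k$ operators, with $q=2^k$. They share the penalties but may have different targets.

\textit{Optimal localization length.} Let $A_r$ be the ball of radius $r=0,1,\dots$ around site $j$, and abbreviate $\epsilon_r=\epsilon_{A_r}$. Suppose that \emph{some} balanced $l$-bit $\hat\tau^*$, which we need not know, obeys $\epsilon_r[\hat\tau^*]\le t_r$ for a given positive profile $t_r$. For $0<\eta\le1$, run the algorithm with $\hat O=\hat\sigma^z_j$ and
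\beq
\mu_r=\frac{\eta}{384\,(|A_r|+3)(r+1)^2\,t_r}.
\eeq
Since $\sum_r(r+1)^{-2}<2$, Eq.~(\ref{main}) shows that the output $\hat\tau$ satisfies
\beq
\sum_r\mu_r\epsilon_r[\hat\tau]\le\eta+\langle\hat\sigma^z_j,\hat\tau-\hat\tau^*\rangle\le3.
\eeq
Every term on the left is nonnegative. Therefore
\begin{align}
\langle\hat\sigma^z_j,\hat\tau\rangle&\ge\langle\hat\sigma^z_j,\hat\tau^*\rangle-\eta,\label{overlap}\\
\epsilon_r[\hat\tau]&\le\frac{1152}{\eta}\,(|A_r|+3)(r+1)^2\,t_r\label{tails}
\end{align}
for all $r$ simultaneously. The argument is linear in the leakages, so it also holds with the hypothesis and the conclusions averaged over disorder. If balance is not required, the exact algorithm with $\mu_r=\eta/[2(r+1)^2t_r]$ gives (\ref{overlap}) and $\epsilon_r[\hat\tau]\le6(r+1)^2t_r/\eta$.

On a chain, $|A_r|\le2r+1$. For $t_r=Ce^{-r/\xi}$, we obtain
\beq\label{xi}
\epsilon_r[\hat\tau]\le4608\,C\eta^{-1}(r+1)^3e^{-r/\xi},
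\eeq
uniformly in $L$. \emph{Every localization length $\xi$ attained by some balanced $l$-bit is thus attained by the algorithm, with an arbitrarily small loss of overlap.} In higher dimensions, only the polynomial prefactor changes. If $C$ and $\xi$ are unknown, one can scan them and check the tails of each output directly. Here $\xi$ refers to the total weight beyond distance $r$, whereas the fits in \cite{CEKP} use the weight per Pauli string.

\textit{Comparison with maximum overlap.} The gain can affect the exponent of the tail as well as its amplitude. On sites $0,\dots,L-1$, consider
\begin{align}
\hat H&=g\hat\sigma^x_0+\hat\Delta\hat\sigma^z_0+\sum_{i\ge1}b_i\hat\sigma^z_i,\label{model}\\
\hat\Delta&=\frac13+\sum_{i\ge1}2^{-i}\hat\sigma^z_i,\nonumber
\end{align}
with $g>0$ and generic fields $b_i$. The $l$-bit of maximum overlap with $\hat\sigma^z_0$ is unique and balanced. In the supplemental material, we show that its leakage is at least $\frac38\,2^{-r}$ for $\log_2(2/g)\le r\le L-2$. We also exhibit balanced $l$-bits with an overlap arbitrarily close to the maximum and leakage $O(4^{-r})$. By (\ref{overlap}) and (\ref{xi}), our construction achieves leakage $O(r^34^{-r})$ at any fixed tolerance on the overlap, uniformly in $L$. The localization length drops from at least $1/\ln2$ to at most $1/\ln4$.

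\textit{Limits of efficient optimization.} Binary quadratic optimization is NP-hard in general, but this does not settle the matter for matrices of the form (\ref{Q}), as our exact algorithm shows. In the supplemental material, we prove two statements for arbitrary, not necessarily local, Hamiltonians given as $D\times D$ matrices together with their eigenbases.

First, \emph{finding the balanced $l$-bit of least leakage from one region is NP-hard.} Moreover, a polynomial-time approximation with a nondecreasing ratio $\kappa(|A|)$ would approximate the minimum bisection of every $N$-vertex graph within $2\kappa(O(\log N))$. Making the factor in (\ref{main}) sublinear in $|A|$ would therefore improve R\"acke's bound for general graphs.

Second, \emph{it is NP-hard to decide whether there is a complete set of $L$ independent $l$-bits whose first $k$ members are supported in a given region, when $k$ is part of the input.} Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm then approximates the least total leakage of a complete set, with a region specified for each member, within any finite factor. This answers negatively, for general regions, the algorithmic side of the joint optimization problem posed in \cite{CEKP}.\vspace{1mm}

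In summary, the optimization of discrete-valued LIOMs for spatial locality is ferromagnetic, and low rank is not needed to solve it. With prescribed eigenvalues, the exact optimum is a minimum cut. Prescribing the multiplicities makes the problem NP-hard, but it can still be solved in polynomial time up to a factor that leaves the localization length unchanged.

These results rely on exact diagonalization, so their cost is polynomial in $D$ and exponential in $L$. They concern the Hilbert--Schmidt norm, and they find localized $l$-bits without asserting that a given model has any. The constants have not been optimized and are too large to be informative for very short chains, where the exact algorithm is the natural choice. It remains open whether a complete set with the optimal localization length can be found efficiently for local Hamiltonians in the MBL regime, which our hardness result does not exclude.

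\onecolumngrid
\newpage
\centerline{\large\bf Supplemental material}\vspace{1cm}
\twocolumngrid

\subsection*{Construction of the trees}

We prove (\ref{tree}) using the random trees of Fakcharoenphol, Rao and Talwar \cite{FRT}. The estimate (\ref{scaling}) below is a form of the scaling distortion bound of Abraham, Bartal and Neiman \cite{ABN}, which we derive with an explicit constant. The step specific to our problem is its combination with (\ref{markov}).

Set $\delta(m,n)=\infty$ if no path of bonds joins $m$ and $n$. Let $\mathcal B(m,R)$ be the closed ball of radius $R$ around $m$, and let $N_m(R)$ be its size. Draw a uniformly random ordering of the eigenstates and an independent uniform $\beta\in[0,1)$. Define $R_k=2^{k+\beta}$ for $k\in\mathbb Z$, and let $c_R(m)$ be the first element of $\mathcal B(m,R)$ in the ordering.

Two eigenstates belong to the same level-$i$ cluster if $c_{R_k}(m)=c_{R_k}(n)$ for all $k\ge i$. The clusters are nested, and those of level $i$ have diameter at most $2R_i$. They are singletons at low levels and connected components at high levels. The distinct clusters, together with the set of all eigenstates, form a tree with fewer than $2D$ nodes. Choose any element of each set as its representative. Edges joining different components to the root carry no load.

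Computing the distances takes $O(D^3)$ operations. The partition can change only when the radius crosses one of the at most $D^2$ distances, and each refinement takes $O(D)$ operations. The tree and its loads are therefore obtained in $O(D^3)$ operations.

Let $\delta_T(m,n)$ be the sum of $\delta_f$ along the tree path from $m$ to $n$. Suppose that $t=\delta(m,n)$ is finite and positive, and let $i$ be the lowest level at which $m$ and $n$ share a cluster. Each $\delta_f$ is at most the diameter of the parent cluster, so
\beq
\delta_T(m,n)\le2\sum_{k\le i}2R_k=16R_{i-1}.
\eeq
By minimality of $i$, we have $c_{R_{i-1}}(m)\ne c_{R_{i-1}}(n)$. Let $p(R)$ be the probability, over the ordering, that $c_R(m)\ne c_R(n)$. Averaging over $\beta$ gives
\beq
\mathbb E\,\delta_T\le16\,\mathbb E_\beta\sum_kR_k\,p(R_k)=\frac{16}{\ln2}\int_0^\infty p(R)\,dR.
\eeq

The two centers coincide exactly when the first element of $\mathcal B(m,R)\cup\mathcal B(n,R)$ lies in the intersection of these balls. For $R\ge2t$, the intersection contains $\mathcal B(m,R-t)$ and the union is contained in $\mathcal B(m,R+t)$. Hence
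\beq
p(R)\le1-\frac{N_m(R-t)}{N_m(R+t)}\le\ln\frac{N_m(R+t)}{N_m(R-t)}.
\eeq
The integral of the last expression over $R\ge2t$ telescopes and is at most $2t\ln[D/N_m(t)]$. Using $p\le1$ for $R<2t$, we find
\beq\label{scaling}
\mathbb E\,\delta_T(m,n)\le\frac{32}{\ln2}\,t\left[1+\ln\frac{D}{N_m(t)}\right].
\eeq
This also holds for $m=n$, when both sides vanish.

Now fix $m$ and a region $A$, and draw $n$ with probability $Q^A_{mn}$. We denote this average by an overline. The random distance $t=\delta(m,n)$ is finite, because either $n=m$ or $\{m,n\}$ is a bond. Let $G(R)$ be the probability that $t\le R$. By (\ref{markov}),
\beq
G(R)\le\frac{d_A}{D}N_m(R),
\eeq
so $\ln[D/N_m(t)]\le\ln d_A+\ln[1/G(t)]$.

For any distribution, the event $G(t)\le y$ has probability at most $y$, which implies $\overline{\ln[1/G(t)]}\le1$. Since $\ln[1/G(t)]$ is nonincreasing in $t$, it is nonpositively correlated with $t$. Therefore $\overline{t\ln[1/G(t)]}\le\overline t$. Inserting these bounds into (\ref{scaling}), and using $(2+\ln d_A)/\ln2\le|A|+3$, gives
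\beq
\sum_nQ^A_{mn}\,\mathbb E\,\delta_T(m,n)\le32(|A|+3)\sum_nQ^A_{mn}\,\delta(m,n).
\eeq
Multiply by $\mu_A/2D$ and sum over $m$ and $A$. Since $\delta(m,n)\le\ell_e$ on a bond $e=\{m,n\}$,
\beq
\mathbb E\sum_fC_f\delta_f=\mathbb E\sum_{m<n}J_{mn}\delta_T(m,n)\le\frac12\sum_eK_e\ell_e.
\eeq
By Markov's inequality, (\ref{tree}) holds with probability at least $1/2$. We test it and resample until it holds, which takes at most two attempts on average.

\subsection*{Tails in the solvable model}

In (\ref{model}), the operators $\hat\sigma^z_i$ with $i\ge1$ and
\beq
\hat\nu=\frac{g\hat\sigma^x_0+\hat\Delta\hat\sigma^z_0}{\sqrt{g^2+\hat\Delta^2}}
\eeq
are conserved. Their eigenvalues $s_i,\nu=\pm1$ label the eigenstates, whose energies are distinct for generic $b_i$. The expectation value of $\hat\sigma^z_0$ is $\nu\Delta/\sqrt{g^2+\Delta^2}$, and $\Delta$ never vanishes because $1/3$ is not dyadic. The maximum-overlap $l$-bit is therefore $\hat\tau^{\rm ov}=\sgn(\hat\Delta)\,\hat\nu$.

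Let $\Delta_r=\frac13+\sum_{i=1}^r2^{-i}s_i$, so that $|\Delta-\Delta_r|<2^{-r}$. Exactly one of the $2^r$ configurations of $s_1,\dots,s_r$ has $|\Delta_r|<2^{-r}$, and there $\Delta_r=\pm2^{-r}/3$. We call it resonant. In all the other configurations, $\sgn\Delta=\sgn\Delta_r$.

In the resonant configuration, $2^r(\Delta-\Delta_r)$ is uniformly distributed over the odd multiples of $2^{-l}$ in $(-1,1)$, where $l=L-1-r$. For $l\ge1$, the fraction of these numbers below $-1/3$ is $(1\pm2^{-l})/3$, which lies in $[\frac14,\frac12]$. By symmetry, the same fraction lies above $1/3$. Each sign of $\Delta$ thus has conditional probability at least $1/4$.

If $2^{1-r}\le g$, then $|\Delta|\le g$ in this configuration. The coefficient of $\hat\sigma^x_0$ in $\hat\tau^{\rm ov}$ has the sign of $\Delta$ and modulus at least $1/\sqrt2$, so its conditional variance is at least $\frac14\cdot\frac34\cdot2=\frac38$. The projection onto $A_r=\{0,\dots,r\}$ averages over the $s_i$ with $i>r$. Hence $\epsilon_r[\hat\tau^{\rm ov}]\ge\frac38\,2^{-r}$.

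For comparison, take the balanced $l$-bit $\hat\tau^{(k)}=\sgn(\hat\Delta_k)\,\hat\nu$. It differs from $\hat\tau^{\rm ov}$ on at most a fraction $2^{-k}$ of the eigenstates, so its overlap is within $2^{1-k}$ of the maximum. For $r\ge k$, replacing $\hat\Delta$ by $\hat\Delta_r$ in $\hat\nu$ turns $\hat\tau^{(k)}$ into an operator supported in $A_r$. The unit vector along $(g,\Delta)$ is Lipschitz in $\Delta$ with constant $1/g$, whence
\beq
\epsilon_r[\hat\tau^{(k)}]\le\frac{\|\hat\Delta-\hat\Delta_r\|^2}{g^2}\le\frac{4^{-r}}{3g^2}.
\eeq
For $r<k$, the leakage is at most one. We may therefore take $t_r=C4^{-r}$ with $C=\max\{4^k,1/(3g^2)\}$, independently of $L$.

\subsection*{Hardness for one balanced $l$-bit}

A bisection of a graph splits its vertices into two equal halves, and its width is the number of edges between them. Minimizing the width is NP-hard \cite{GJS}.

We may assume that the number $N$ of vertices is a power of two. Indeed, given a graph with $N_0$ vertices ($N_0$ even) and $E_0$ edges, add two disjoint cliques of equal size, at least $\max(N_0,E_0+2)$, so as to reach a power of two $N=O(N_0^2)$. A bisection of width at most $E_0$ keeps the cliques intact and on opposite sides, so it bisects the original graph with the same width. One of larger width is worse than every bisection of the original graph.

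Let the padded graph have $E$ edges and minimum width $W$. The basis states $|a\rangle$ of region $A$ are its vertices, so $|A|=\log_2N$. The remaining spins have basis states $|b\rangle$, $b=1,\dots,B$, where $B>E$ is a power of two, polynomial in $N$, such that
\beq
\zeta\equiv\sqrt{\frac{4E}{B-E}}\le\min\left\{\frac1{E+1},\frac1{\sqrt N}\right\}.
\eeq
Start from the product basis $|a\rangle|b\rangle$. For each $b\le E$, let $aa'$ be the $b$th edge, and replace $|a\rangle|b\rangle$ and $|a'\rangle|b\rangle$ by $(|a\rangle\pm|a'\rangle)|b\rangle/\sqrt2$. Giving these $D=NB$ states the energies $1,\dots,D$ defines a rational matrix $\hat H$.

An $l$-bit has the form $\hat V=\sum_bV_b\otimes|b\rangle\langle b|$. With $\bar V=\sum_bV_b/B$ and the unnormalized Frobenius norm,
\beq
\Lambda\equiv D\,\epsilon_A[\hat V]=\sum_b\|V_b-\bar V\|_F^2.
\eeq
For $b>E$, the matrix $V_b$ is diagonal with entries $\pm1$. For $b\le E$, the same holds except on the $2\times2$ block of the edge, which is $\pm\mathbb I$ or $\pm\sigma^x$. Each of these four blocks is at Frobenius distance 2 from $\pm\sigma^z$.

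Represent an optimal bisection by a traceless diagonal sign matrix $X$. Set $V_b=X$, except that for each cut edge $b$ the block $\pm\sigma^z$ is replaced by $\sigma^x$. The resulting $l$-bit is balanced. Since the mean minimizes the sum of squared distances, $\Lambda\le\sum_b\|V_b-X\|_F^2=4W$.

Conversely, from any balanced $l$-bit we can extract a bisection whose width $W'$ obeys
\beq\label{extract}
4(1-\zeta)W'\le\Lambda.
\eeq
If $\Lambda>4E$, any bisection will do. Otherwise, some $b_0>E$ has $\|V_{b_0}-\bar V\|_F\le\zeta$, and we take $X=V_{b_0}$. Since $\Tr\bar V=0$, the even integer $\Tr X$ has modulus at most $\sqrt N\zeta\le1$, so $X$ is a bisection. Every edge $b$ that it cuts has $\|V_b-\bar V\|_F\ge2-\zeta$. Summing the squares proves (\ref{extract}).

For an optimal $l$-bit, (\ref{extract}) gives $W'\le W+\zeta E<W+1$, so $W'=W$. For an $l$-bit within a factor $\kappa$ of the optimum, it gives $W'\le2\kappa W$. This proves both claims.

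\subsection*{Hardness for complete sets}

We adapt the use of 3-partition by Andreev and R\"acke for balanced graph partitioning \cite{AR}. Given positive integers with sum $pT_0$, written in unary, it is NP-hard to decide whether they can be split into $p$ groups of sum $T_0$ \cite{GJ}.

Multiply the integers and $T_0$ by three, so that all are at least three. Choose the smallest powers of two with $T\ge3T_0$ and $2^k\ge\max(p,2)$. Append $p$ copies of $T-T_0$ and $2^k-p$ copies of $T$, and call the enlarged list $a_i$. Each appended number exceeds $T/2$, so in a splitting into $2^k$ groups of sum $T$ every group contains exactly one of them. Such a splitting therefore exists if and only if the original instance is solvable.

Let $A$ have dimension $\sum_ia_i=2^kT$, and add one spin outside $A$. Divide the basis of $A$ into blocks of sizes $a_i$. Let $U$ be the block-diagonal orthogonal matrix whose $i$th block has entries $\delta_{aa'}-2/a_i$, none of which vanishes. Take the eigenstates of $\hat H$ to be $|a\rangle|{\uparrow}\rangle$ and $(U|a\rangle)|{\downarrow}\rangle$, with distinct integer energies.

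An operator $X\otimes\mathbb I$ is conserved exactly when both $X$ and $X'=U^{\sf T}XU$ are diagonal. The equation $XU=UX'$ then forces $X$ to be constant on each block, and conversely every such $X$ is conserved. Thus $k$ independent $l$-bits supported in $A$ exist exactly when the blocks can be split into $2^k$ groups of size $T$, one for each sign pattern.

Any $k$ independent $l$-bits extend to a complete set, by labeling the eigenstates within each joint eigenspace with $L-k$ further bits. Assign the region $A$ to the first $k$ members and the whole system to the others. The least total leakage then vanishes if and only if the original instance is solvable, and an algorithm with any finite approximation ratio would decide which is the case.

\end{document}
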